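\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SREV}{\mathrm{SREV}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\bigsum}{\mathrm{big}}

\title{The Exact Worst Case of Separate Selling with Many Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items to additive buyers with independent values. For every sufficiently large $m$, we determine exactly the largest factor by which an optimal mechanism can outearn separate selling. The factor is $\beta_m$, the revenue per item from selling $m$ independent equal-revenue items as one bundle. We assume neither regularity nor symmetry, and under dominant-strategy incentive compatibility the answer is the same for every number of buyers. Under Bayesian incentive compatibility, the factor lies between $\beta_m$ and $\beta_m+1/2$. The best earlier upper bound, the $m$th harmonic number, exceeds $\beta_m=\ln m-\ln\ln\ln m+O(1)$ by an unbounded amount. The proof constructs one dual flow in quantile space. The flow certifies that bundling is optimal for equal-revenue items, and its revenue bound survives any downward rounding of their values.
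\end{abstract}

\section{Introduction}

A seller has $m$ different items. Buyers add up their values for the items they receive, and these values are independent across buyers and items. The simplest policy available to the seller is \emph{separate selling}, which runs the optimal auction of Myerson (1981) for each item on its own.

How much revenue can this policy give up, and for which distributions is the loss largest?

Mikami (2026) identifies the finite-support distributions for which the loss is zero and finds that they are very special. The opposite extreme has been open since Hart and Nisan (2017). They proposed a natural bad example. An \emph{equal-revenue} value $Z$ satisfies $\Pr(Z\ge z)=1/z$ for $z\ge1$, so no price earns more than one. Selling $m$ such items to one buyer as a bundle earns
\begin{equation}\label{eq:beta}
\beta_m:=\frac1m\sup_{p\ge 0}\;p\,\Pr(Z_1+\dots+Z_m\ge p)
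\end{equation}
times as much as selling them separately. Upper bounds on the worst-case ratio have gradually approached this number, but to our knowledge they have met it only for two identically distributed items.

There are two obstacles. First, although every value with monopoly revenue one is stochastically dominated by $Z$, optimal multi-item revenue is not monotone under stochastic dominance (Hart and Reny, 2015). Lower values, particularly values with gaps in their supports, can make screening easier. Second, a tight bound must solve the $m$-item equal-revenue problem exactly. Arguments that truncate values or ignore unlikely types cannot do so.

Our main result shows that the example of Hart and Nisan is the exact worst case once $m$ is large. For arbitrary independent values and any number of buyers, no dominant-strategy mechanism earns more than $\beta_m$ times the revenue of separate selling. In particular, grand bundling is exactly optimal for many equal-revenue items. The theorem also shows how competition limits the gain from joint selling. That gain is at most $\beta_m-1$ times the sum of the buyers' marginal contributions to separate-selling revenue.

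Why do gaps in the supports not help the seller? We view each value as an equal-revenue value rounded down. Rounding has two effects on our revenue bound. It lowers what the bundle earns, by an amount proportional to the size of the rounding. It also relaxes incentive constraints. Our flow is designed so that, up to a small error, the second effect matters only for types below or just above the bundle price. With many items, this price lies far in the lower tail of the total value. Such types are then so unlikely that the second effect is a small fraction of the first, however the values are rounded.

The result has two limitations. We do not compute the threshold on $m$, and the threshold implicit in the proof is enormous. For Bayesian mechanisms with several buyers, we locate the worst-case ratio only to within $1/2$.

\paragraph{Related literature.}
For one buyer, Hart and Nisan (2017) bound the ratio by $O(\log^2m)$, Li and Yao (2013) by $O(\log m)$, and Babaioff, Immorlica, Lucier, and Weinberg (2020) by $\ln m+3$. The last paper also gives a logarithmic bound for several buyers. Giannakopoulos and Hahn (2026) obtain the one-buyer bound $\sum_{j\le m}1/j$, and they show that the ratio for two i.i.d.\ items is $\beta_2\approx1.278$. Hart and Reny (2019) bound the ratio for two non-identical items. Huang (2026) studies the related guarantee for the better of separate selling and bundling. In contrast to these results, ours is exact for all large $m$ and allows the items to differ.

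Our analysis belongs to the duality literature. Daskalakis, Deckelbaum, and Tzamos (2017) certify the optimality of bundling by transporting measures. Cai, Devanur, and Weinberg (2021) interpret multipliers as flows between types, and Mikami (2026) uses such flows to certify separate selling. Defining flows on quantiles rather than values is an idea of Eden, Feldman, Friedler, Talgam-Cohen, and Weinberg (2017), refined by Beyhaghi and Weinberg (2019). Our reduction to rounded values uses the segmentation into equal-revenue markets of Bergemann, Brooks, and Morris (2015). Treating rival bids as costs in a one-buyer problem follows Yao (2015) and Cai et al.\ (2021). The new ingredient is a flow that is both tight for equal-revenue items and stable under rounding.

Section~\ref{sec:model} gives the model. Section~\ref{sec:main} states the theorem and reduces it to one buyer. Section~\ref{sec:flow} constructs and applies the flow, and Section~\ref{sec:conclusion} concludes. Supporting proofs are in Appendix~\ref{app}.

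\section{Model}\label{sec:model}

There are $m\ge2$ items and $n\ge1$ additive buyers with quasi-linear utility. The values $v_{ij}\ge0$ of buyer $i$ for item $j$ are independent and, unless stated otherwise, finitely supported. Their distributions may depend on both $i$ and $j$.

A mechanism specifies allocation probabilities $x_{ij}(v)$, with $\sum_ix_{ij}(v)\le1$, and payments $p_i(v)$. Let $\Rev_n$ be the optimal expected revenue under dominant-strategy incentive compatibility (DSIC) and ex-post individual rationality. Let $\Rev_n^B$ be the optimum under Bayesian incentive compatibility (BIC) and interim individual rationality. With one buyer, we write a mechanism as $(q,s)$ and abbreviate the two requirements to IC and IR.

Let $\SREV_n$ be the revenue of separate selling, and let $\SREV_n^{-i}$ be its revenue when buyer $i$ is absent. Write $\bar\phi_{ij}$ for the ironed virtual value of $v_{ij}$. We use two standard facts (Myerson, 1981; Elkind, 2007):
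\begin{equation}\label{eq:myerson}
\SREV_n=\sum_j\E\max\{0,\bar\phi_{1j},\dots,\bar\phi_{nj}\},
\qquad
\E\big[\bar\phi_{ij}\one_{\{v_{ij}\ge t\}}\big]\ge t\Pr(v_{ij}\ge t),
\end{equation}
where $t$ is any support value.

Throughout, $Z_1,\dots,Z_m$ are independent with density $f(z)=z^{-2}$ on $[1,\infty)$. For a vector $z$, put $f(z)=\prod_jf(z_j)$, $S=\sum_jz_j$, and $S_{-j}=S-z_j$. The density of $Z_1+\dots+Z_k$ is $f_k$. The symbol $\int_{S=s}$ denotes integration over that hyperplane with respect to $dz_{-j}$, which does not depend on $j$. We write $a\wedge b=\min\{a,b\}$.

\section{The worst-case ratio and the one-buyer reduction}\label{sec:main}

\begin{theorem}[Worst case of separate selling]\label{thm:main}
There is an absolute constant $m_0$ such that the following statements hold for all $m\ge m_0$ and $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For all distributions,
\[
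\Rev_n\le\SREV_n+(\beta_m-1)\sum_{i=1}^n\big(\SREV_n-\SREV_n^{-i}\big)\le\beta_m\,\SREV_n .
\]
For every $n$, the supremum of $\Rev_n/\SREV_n$ equals $\beta_m$.
\item The bound $\Rev_1\le\beta_m\SREV_1$ holds for arbitrary independent nonnegative values, without finite support. Equality holds for the values $Z_1,\dots,Z_m$, for which grand bundling is optimal.
\item For all distributions, $\Rev_n^B\le(\beta_m+\frac12)\,\SREV_n$.
\end{enumerate}
\end{theorem}

The heart of the theorem is a one-buyer bound for rounded equal-revenue values.

\begin{definition}[Rounding]
A \emph{rounding} is a nondecreasing, right-continuous function $g:[1,\infty)\to[1,\infty)$ that takes finitely many values and satisfies $g(z)\le z$. Its largest value is $\bar g$.
\end{definition}

\begin{proposition}\label{prop:rounded}
Let $m\ge m_0$ and $v_j=r_jg_j(Z_j)$, where $r_j\ge0$ and each $g_j$ is a rounding. Every IC and IR mechanism $(q,s)$ satisfies
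\[
\E[s(v)]\le\sum_jr_j\Big(\beta_m-1+\E\,q_j(r_j\bar g_j,v_{-j})\Big).
\]
\end{proposition}

Any finitely supported value is a mixture of rounded equal-revenue values whose average monopoly revenue is no larger than its own. This extends the proposition to all finitely supported values, even when the seller has costs.

\begin{lemma}[One buyer with costs]\label{lem:cost}
Let $m\ge m_0$. For one buyer with independent finitely supported values, every IC and IR mechanism $(q,s)$ and all costs $T_1,\dots,T_m\ge0$ satisfy
\[
\E\Big[s-\sum_jT_jq_j\Big]\le\sum_j\E\Big[(\bar\phi_j-T_j)_+\,(\beta_m-1+q_j)\Big].
\]
\end{lemma}

Part (i) of the theorem follows by setting each cost equal to the best rival virtual value. Part (iii) uses constant costs. Appendix~\ref{app:reduction} gives the details. We now turn to Proposition~\ref{prop:rounded}.

\section{A flow that is stable under rounding}\label{sec:flow}

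From now on $m$ is sufficiently large. The letters $C$ and $c$ denote positive absolute constants, and all asymptotic statements are uniform in the mechanism and the roundings. One further absolute constant $A$ will be fixed at the end of Section~\ref{sec:proof}. Other constants depend on $A$ only where indicated, although the threshold on $m$ may depend on it. Put
\[
\vartheta=\ln\ln m,\qquad \ell=\exp(8)\,m/\vartheta,\qquad L=10\ell .
\]

\subsection{Construction}

\begin{lemma}[Bundle price]\label{lem:price}
The supremum in \eqref{eq:beta} is attained at a price $P$, and
\[
\ln(m/\vartheta)-\tfrac52\le\beta_m\le P/m\le\ln(m/\vartheta)+1,
\qquad Pf_m(P)=\Pr(S>P)=m\beta_m/P .
\]
\end{lemma}

Define a concave function $\mu$ on $[1,\infty)$, and functions $\gamma_t$ for $t\ge L$, by
\[
\mu(1)=0,\qquad\mu'(z)=\int_z^\infty\big(1-\sqrt{y/\ell}\big)_+\frac{dy}{y},
\qquad
\gamma_t(z)=\begin{cases}z(z-1)/(t-1),&z\le t,\\ z,&z>t.\end{cases}
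\]
Let $b(z)=z-\gamma_L(z)$ and $h=b\mu$. Both vanish on $[L,\infty)$. For a vector $z$, put $B=\sum_jb(z_j)$ and $H=\sum_jh(z_j)$. Let $\alpha(s)$ be the continuous function that equals one for $s\le P$, equals $\exp(-(s-P)/(5\ell))$ on $[P,P+m]$, falls linearly to zero on $[P+m,P+m+5\ell]$, and is zero thereafter.

A \emph{row} for item $j$ is a line on which $z_{-j}$ is fixed. The row is \emph{near} if $S_{-j}\le P+A\ell$ and \emph{far} otherwise. Set $t_j=L$ on near rows and $t_j=\max\{L,\max_{i\ne j}z_i\}$ on far rows.

\begin{definition}[The flow]
The \emph{downward flux} in coordinate $j$ is $c_j=c_j^0+c_j^1$, where
\[
c_j^0=\gamma_{t_j}(z_j)f(z),\qquad c_j^1=\alpha(S)\frac{B\,h(z_j)}{H}f(z).
\]
The \emph{swap rate} of coordinates $i\neq j$ is
\[
w_{ij}=\alpha(S)\,\frac{b(z_i)b(z_j)}{H}\cdot\frac{\mu(z_i)-\mu(z_j)}{z_i-z_j}\ge0 .
\]
Both $c_j^1$ and $w_{ij}$ are zero where $\alpha(S)=0$. The \emph{residual} is $\psi=f+\sum_j\partial_jc_j$.
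\end{definition}

The flux $c^0_j$ is Myerson's flow at high values of item $j$. Swaps shift the remaining virtual value from lower coordinates to higher ones, where $c^1$ cancels it. Indeed,
\begin{equation}\label{eq:cancel}
\sum_{i\ne j}w_{ij}(z_j-z_i)=\frac{c_j^1}{f}-\alpha(S)b(z_j),
\qquad\text{and}\qquad
\sum_jc_j=Pf\quad\text{on }\{S=P\}.
\end{equation}
Without rounding, the virtual value of item $j$ on a near row is therefore $(1-\alpha(S))b(z_j)$. It is zero below the bundle price and nonnegative above it.

\subsection{Three properties of the flow}

The construction is symmetric in the items, so we describe rows for item $1$. For $R=z_{-1}$, write $S_R=S_{-1}$ and $H_R=\sum_{i\ge2}h(z_i)$. Probabilities of rows refer to $R=Z_{-1}$. Put
\[
\bar\alpha(s)=\exp\Big(-\frac{(s-P)_+}{5\ell}\Big)\one_{\{s\le P+2m\}},
\qquad
\Omega(R)=\bar\alpha(S_R)\,\frac{m\ell\ln m}{H_R}.
\]

\begin{lemma}[Probabilities]\label{lem:prob}
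\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\E[(m\ell/H_R)^2\one_{\{S_R\le P+2m\}}]\le C$. Moreover, there is an absolute constant $C_1$ with the following property. Call $R$ \emph{ordinary} if $\sum_{2\le i\le m/2}h(z_i)\ge m\ell/C_1$, and \emph{exceptional} otherwise. Then exceptional rows have probability at most $(\ln m)^{-10}$, and they contribute at most $4(\ln m)^{-10}/m$ to the density of $S_R$ at any point.
\item $Pf_{m-1}(P-z)\ge c$ for $1\le z\le L$, and $\Pr(R\text{ is near})\le C_A\ell/P$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Balance]\label{lem:balance}
The residual is integrable, $\psi\ge0$ on $\{S\le P+8\ell\}$, and $\int_{S>P}\psi=0$. With $W=\sum_{i\ge2}w_{1i}$,
\begin{equation}\label{eq:omega}
W+|\partial_1c_1^1|/f\le C\,\Omega(R)\sqrt{z_1/\ell}\;\one_{\{z_1\le L\}} .
\end{equation}
\end{lemma}

Now fix the values and the mechanism of Proposition~\ref{prop:rounded}. Write $u(z)$ and $q(z)$ for the utility and allocation of the type $(r_jg_j(z_j))_j$. Then $u$ is bounded and nonnegative, and IC says that
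\begin{equation}\label{eq:ic}
u(y)\ge u(z)+\sum_jr_jq_j(z)\big(g_j(y_j)-g_j(z_j)\big)\qquad\text{for all }y,z.
\end{equation}
In particular, $q_j$ is a nondecreasing, right-continuous step function of $z_j$. Put $V(z)=\sum_jr_jg_j(z_j)-u(z)$. The last lemma says that the residual above the bundle price can be cancelled at little cost.

\begin{lemma}[Transport]\label{lem:transport}
There are functions $\kappa_j\ge0$ on $[1,\infty)$ such that
\begin{equation}\label{eq:kappa}
\int_1^\tau\kappa_jf\le o(1)\ln(\tau\wedge L)\qquad\text{for all }\tau\in[1,\infty]
\end{equation}
and
\[
\int_{S>P}\psi V\le\sum_jr_j\int(1-q_j)\,\kappa_j(z_j)\one_{\{S_{-j}\ge P+4\ell\}}f .
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:rounded}}\label{sec:proof}

\paragraph{Step 1: separating the items.}
Expected revenue is $\int(\sum_jr_jg_jq_j-u)f$. Each $c_j$ is absolutely continuous on almost every row and vanishes at both ends of it. Integrating by parts along rows gives
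\[
\int uf=\int u\psi+\sum_j\int c_j\,d_ju,
\]
where $d_ju$ records the jumps of $u$ in coordinate $j$. By \eqref{eq:ic}, $d_ju\ge r_jq_j\,dg_j$, with $q_j$ evaluated at its left limit. We use left limits whenever $q_j$ is integrated against $dg_j$.

Next apply \eqref{eq:ic} with $y$ obtained from $z$ by exchanging coordinates $i$ and $j$. Multiply by $w_{ij}f$, which is invariant under the exchange, and integrate. The utility terms cancel. Summing over pairs gives
\[
\sum_jr_j\int q_j\sum_{i\ne j}w_{ij}\big(g_j(z_j)-g_j(z_i)\big)f\ge0 .
\]
Finally, Lemma~\ref{lem:balance} and $u\ge0$ give
\[
-\int u\psi\le\int_{S>P}\psi V-\sum_jr_j\int_{S>P}\psi g_j(z_j).
\]
On each row for item $j$, define the signed measure
\[
\lambda_j=\Big[g_j(z_j)+\sum_{i\ne j}w_{ij}\big(g_j(z_j)-g_j(z_i)\big)\Big]f\,dz_j-c_j\,dg_j .
\]
Together with Lemma~\ref{lem:transport}, these inequalities bound revenue by $\sum_jr_j\Gamma_j$, where
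\[
\Gamma_j=\int q_j\,d\lambda_j-\int_{S>P}\psi g_j(z_j)+\int(1-q_j)\kappa_j(z_j)\one_{\{S_{-j}\ge P+4\ell\}}f .
\]
It suffices to bound $\Gamma_1$. We drop the index $1$ from $g$, $q$, $\lambda$, and $\kappa$, and write $e(z)=z-g(z)\ge0$ for the loss from rounding.

\paragraph{Step 2: the bundling term.}
The swap part of $\lambda$ integrates to zero over $\{S>P\}$ by symmetry. Integration by parts along rows and \eqref{eq:cancel} therefore give
\begin{equation}\label{eq:main}
\lambda(\{S>P\})-\int_{S>P}\psi g(z_1)=\int_{S=P}g(z_1)\sum_jc_j=\beta_m-P\int_{S=P}e(z_1)f .
\end{equation}
The last equality uses $P\int_{S=P}z_1f=P^2f_m(P)/m=\beta_m$.

\paragraph{Step 3: deviations on a row.}
Fix a row $R$. Write $z$ for $z_1$, and divide $\lambda$, $f$, and the fluxes by $f(R)$. Let $\tau^*=\max\{1,P-S_R\}$. On the row, $q$ is a mixture of threshold rules $\one_{\{z\ge\tau\}}$ with $\tau\in[1,\infty]$, and the weight on $\tau=\infty$ is $1-q(\infty,R)$. Hence $\Gamma_1$ equals \eqref{eq:main} plus the average, over rows and thresholds, of
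\[
\Dev=\lambda((\tau,\infty))-\lambda((\tau^*,\infty))+\one_{\{S_R\ge P+4\ell\}}\int_1^\tau\kappa f .
\]
Put $\tau'=\tau\wedge L$. By \eqref{eq:cancel}, we can write $\lambda=\lambda^0+\lambda^1$ with
\[
\lambda^0=(g-\alpha b)f\,dz-c_1^0\,dg,
\qquad
\lambda^1=c_1^1\,de-\sum_{i\ge2}w_{1i}\big(e(z)-e(z_i)\big)f\,dz .
\]
Integrate $c_1^1\,de$ by parts between $\tau$ and $\tau^*$, and use $e\ge0$ and \eqref{eq:omega}. The contribution of $\lambda^1$ to $\Dev$ is at most
\begin{equation}\label{eq:l1}
c_1^1(\tau^*)e(\tau^*)+C\,\Omega\int_1^{\max\{\tau,\tau^*\}\wedge L}e\sqrt{z/\ell}\,f+\int_1^{\tau^*}\sum_{i\ge2}w_{1i}e(z_i)f .
\end{equation}
Averaged over rows, the last term is $\int_{S<P}\sum_iw_{1i}e(z_i)f$. By symmetry, this equals $\int_{S<P}We(z_1)f$, which is at most $C\,\E[\Omega\one_{\text{near}}]\int_1^Lef$.

\emph{Near rows.} Here $\lambda^0=(1-\alpha)bf\,dz-ef\,dz+c_1^0\,de$, and
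\[
0\le f+\partial_1c_1^0\le2f\,\one_{\{z<L\}} .
\]
If $\tau<\tau^*$, then $\alpha=1$ between the two thresholds, and integration by parts gives $\lambda^0((\tau,\tau^*])\le c_1^0(\tau^*)e(\tau^*)$. If $\tau\ge\tau^*$, it gives
\[
-\lambda^0((\tau^*,\tau])\le c_1^0(\tau^*)e(\tau^*)+2\int_1^Lef-\int_{\tau^*}^\tau(1-\alpha)bf-\one_{\{\tau=\infty\}},
\]
because $c_1^0e\to1$ at infinity. The term involving $\kappa$ is present only if $S_R\ge P+4\ell$. In that case $\tau^*=1$, $\alpha\le1/2$, and $\int_1^\tau(1-\alpha)bf\ge\frac18\ln\tau'$, which covers $\int_1^\tau\kappa f$ by \eqref{eq:kappa}. Thus, apart from the last term of \eqref{eq:l1},
\begin{equation}\label{eq:near}
\Dev\le c_1(\tau^*)e(\tau^*)+C(1+\Omega)\int_1^Lef-\one_{\{\tau=\infty\}} .
\end{equation}

\emph{Far rows.} Here $\tau^*=1$, and both $\alpha$ and $\bar\alpha$ are at most $\exp(-A/5)$. With $t=t_1\ge L$,
\[
\int_{(1,\tau\wedge t]}c_1^0\,dg\le\frac{\tau\wedge t-1}{t-1}\le\frac{\ln\tau'}{\ln L}.
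\]
If $\tau>t$, then also
\[
\int_{(t,\tau]}\big(c_1^0\,dg-gf\,dz\big)=\frac{g(\tau)}\tau-\frac{g(t)}t\le\frac{\ln\tau'}{\ln L}-\one_{\{\tau=\infty\}} .
\]
Further, $\int_1^\tau\alpha bf\le\exp(-A/5)\ln\tau'$. On an ordinary row, $\Omega\le C_1\exp(-A/5)\ln m$. Since $e\le z$, the quantity \eqref{eq:l1} is then at most
\[
C\exp(-A/5)\ln m\int_1^{\tau'}\sqrt{z/\ell}\,\frac{dz}z\le C\exp(-A/5)\ln\tau' .
\]
To see the last inequality, note that the average of $\sqrt{z/\ell}$ under $dz/z$ on $[1,\tau']$ is largest at $\tau'=L$, where it is $O(1/\ln m)$.

Collect these bounds and \eqref{eq:kappa}. For some $\varepsilon=C\exp(-A/5)+o(1)$,
\[
\Dev\le\varepsilon\ln\tau'-\int_1^{\tau'}gf+C\,\Omega\,\one_{\text{exceptional}}\int_1^Lef-\one_{\{\tau=\infty\}} .
\]
We will have $\varepsilon\le1$. Since $\ln\tau'=\int_1^{\tau'}zf$, it follows that
\begin{equation}\label{eq:far}
\Dev\le\big(\varepsilon+C\,\Omega\,\one_{\text{exceptional}}\big)\int_1^Lef-\one_{\{\tau=\infty\}} .
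\end{equation}

\paragraph{Step 4: comparing the gain with the loss.}
By Lemma~\ref{lem:prob}(a) and Cauchy--Schwarz, $\E[\Omega\one_{\text{exceptional}}]=O((\ln m)^{-4})$. By part (b),
\[
\Pr(\text{near})+\E[\Omega\one_{\text{near and ordinary}}]\le(1+C_1\ln m)\,C_A\ell/P=o(1).
\]
Average \eqref{eq:near} and \eqref{eq:far} and add \eqref{eq:main}. Restoring the factor $f(R)$, we obtain
\begin{equation}\label{eq:final}
\Gamma_1\le\beta_m-1+\E\,q(\infty,R)-\int_{S=P}(Pf-c_1)e(z_1)+(\varepsilon+o(1))\int_1^Lef .
\end{equation}
On $\{S=P\}$, we have $Pf-c_1=\sum_{j\ge2}c_j\ge0$. If in addition $z_1\le L$ and $R$ is ordinary, then $h(z_1)\le L\ell$ gives $c_1/f\le L+PC_1L/m\le P/2$. Both parts of Lemma~\ref{lem:prob} now yield
\[
\int_{S=P}(Pf-c_1)e(z_1)\ge\frac P2\int_1^Le(z)f(z)\Big(f_{m-1}(P-z)-\frac4{m(\ln m)^{10}}\Big)dz\ge c_2\int_1^Lef,
\]
where $c_2\in(0,1)$ is absolute and does not depend on $A$. Fix $A$ so that $\varepsilon\le c_2/2$ for large $m$. The last two terms of \eqref{eq:final} then have a nonpositive sum, which proves the proposition.\qed

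\section{Conclusion}\label{sec:conclusion}

With many independent items, the largest possible gain over separate selling is attained by one buyer, identical equal-revenue items, and a single bundle price. Lotteries, asymmetries, and irregular distributions cannot increase it. Neither can additional buyers under dominant strategies.

Two questions remain. Our argument needs $\ln\ln m$ to be large, so it does not decide whether $\beta_m$ is the worst-case ratio for moderate $m$. It also leaves open whether the extra $1/2$ under Bayesian incentive compatibility can be removed.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of the one-buyer reduction}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix an item and drop its index. We decompose the law of $v-T$ into \emph{segments}. Each nonpositive value forms a segment of its own.

Let $\xi_0$ be the restriction of the law to positive values. Suppose that $\xi_k\ne0$ has support $y_1<\dots<y_K$. Put $r_k=y_1$ and $\bar y_k=y_K$, and consider the distribution on this support that gives $[y_l,\infty)$ probability $r_k/y_l$. It is the law of $r_kg(Z)$ for the rounding
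\[
g(z)=\max\{y_l/r_k:\ y_l\le r_kz\}.
\]
Subtract from $\xi_k$ the largest possible multiple $\omega_k$ of this distribution, and call the remainder $\xi_{k+1}$. The support shrinks at every step, so the process ends.

Step $k$ lowers $y\,\xi_k([y,\infty))$ by $\omega_kr_k$ at every point $y$ of the support of $\xi_k$. For a support value $t$ of $v$, consider the maximum of this quantity over support points $y\ge t-T$, taken to be zero if there are none. It falls by at least $\omega_kr_k$ whenever $\bar y_k\ge t-T$. Hence, by \eqref{eq:myerson},
\begin{equation}\label{eq:segments}
\sum_k\omega_kr_k\one_{\{\bar y_k+T\ge t\}}\le\max_{t'\ge t}\,(t'-T)_+\Pr(v\ge t')\le\E\big[(\bar\phi-T)_+\one_{\{v\ge t\}}\big],
\end{equation}
where $t'$ ranges over the support.

Now draw a segment independently for each item and condition on the result. Let $J$ be the set of items whose segment is a nonpositive constant. The payment
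\[
s-\sum_jT_jq_j-\sum_{j\in J}(v_j-T_j)q_j
\]
is at least $s-\sum_jT_jq_j$. Together with $q$, it is IC and IR for a buyer with values $v_j-T_j$ outside $J$ and zero in $J$. Apply Proposition~\ref{prop:rounded} and average over segments. With $Q_j(t)=\E\,q_j(t,v_{-j})$, we get
\[
\E\Big[s-\sum_jT_jq_j\Big]\le\sum_j\sum_k\omega_{jk}r_{jk}\big(\beta_m-1+Q_j(\bar y_{jk}+T_j)\big).
\]
The function $\beta_m-1+Q_j$ is nonnegative and, by IC, nondecreasing. It is therefore a nonnegative combination of the indicators in \eqref{eq:segments}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_j=\max\{0,\bar\phi_{1j},\dots,\bar\phi_{nj}\}$.

\emph{Part (i).} Fix a DSIC and ex-post IR mechanism. For buyer $i$, condition on $v_{-i}$ and apply Lemma~\ref{lem:cost} with $T_{ij}=\max\{0,\max_{i'\ne i}\bar\phi_{i'j}\}$. Since $T_{ij}+(\bar\phi_{ij}-T_{ij})_+=\Phi_j$,
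\[
\E\,p_i\le\sum_j\E[\Phi_jx_{ij}]+(\beta_m-1)\sum_j\E(\Phi_j-T_{ij}).
\]
The last sum equals $\SREV_n-\SREV_n^{-i}$. Summing over buyers and using feasibility gives the first inequality. For each item and profile, $\Phi_j-T_{ij}$ is positive for at most one buyer, which gives the second.

For tightness, give buyer $1$ the values $\min\{\lfloor KZ_j\rfloor/K,K\}$ and all other buyers zero values. Separate selling earns at most $m$, while the best bundle revenue tends to $m\beta_m$ as $K\to\infty$.

\emph{Part (ii).} We use the standard price-discount argument. Take a mechanism $(q,s)$, with $s\ge0$ without loss of generality. Let
\[
v'_j=\varepsilon\lfloor v_j/\varepsilon\rfloor\one_{\{v_j\le M\}} .
\]
Offer $v'$ the closure of the original menu, including the outside option, with all prices multiplied by $1-\eta$. Suppose that $\max_jv_j\le M$ and that $v'$ chooses an entry with original price $s'$. Adding the incentive inequalities of $v$ and $v'$ gives $\eta(s'-s(v))\ge-m\varepsilon$. Thus
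\[
\Rev_1(v')\ge(1-\eta)\big(\E[s(v)\one_{\{\max_jv_j\le M\}}]-m\varepsilon/\eta\big).
\]
By part (i), $\Rev_1(v')\le\beta_m\SREV_1(v')\le\beta_m\SREV_1(v)$. Let $\varepsilon\to0$, then $\eta\to0$, then $M\to\infty$. For equal-revenue items, $\SREV_1=m$ and bundling earns $m\beta_m$.

\emph{Part (iii).} Put $\Pi_j(t)=\Pr(\Phi_j>t)$ and $T_j=\inf\{t\ge0:\Pi_j(t)\le1/\beta_m\}$. Apply Lemma~\ref{lem:cost} with these costs to each buyer's interim mechanism. By feasibility, revenue is at most
\[
\sum_j\Big(T_j+\int_{T_j}^\infty\Big[\Pi_j(t)+(\beta_m-1)\sum_i\Pr(\bar\phi_{ij}>t)\Big]dt\Big).
\]
For $t<T_j$, we have $1\le\beta_m\Pi_j(t)$. For $t>T_j$, independence gives
\[
\sum_i\Pr(\bar\phi_{ij}>t)\le-\ln(1-\Pi_j)\le\Pi_j+\frac{\Pi_j^2}{2(1-\Pi_j)}\le\Pi_j+\frac{\Pi_j}{2(\beta_m-1)} .
\]
Revenue is therefore at most $(\beta_m+\frac12)\sum_j\int_0^\infty\Pi_j=(\beta_m+\frac12)\SREV_n$.
\end{proof}

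\subsection{The bundle price}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
For $0<t<1$, a second-order expansion on $z\le1/t$ gives
\[
\E\exp(-tZ_1)\le1-t\ln(1/t)+t/2 .
\]
With $t=\vartheta/m$ and $p_0=m(\ln(m/\vartheta)-3/2)$, Markov's inequality yields $\Pr(S\le p_0)\le1/\ln m$. Hence $\beta_m\ge\ln(m/\vartheta)-5/2$.

We next show that prices above $p_1=m(\ln(m/\vartheta)+1)$ earn less than this per item. The event $\max_jZ_j\le2m/\vartheta$ has probability $(1-o(1))(\ln m)^{-1/2}$. Conditional on it, $S$ has mean $m(\ln(m/\vartheta)+\ln2+o(1))$ and variance $o(m^2)$. Therefore $\Pr(S<p_1)\ge\frac12(\ln m)^{-1/2}$. Any price between $p_1$ and $m\ln m+m(\ln m)^{1/3}$ thus earns at most $\ln m-\frac13(\ln m)^{1/2}$ per item.

For a higher price $p$, put $x=p-m\ln m$. The sum $\sum_jZ_j\one_{\{Z_j\le x\}}$ has mean $m\ln x\le p-x/2$ and variance at most $mx$. Hence $\Pr(S\ge p)\le m/x+4m/x$, and revenue per item is at most $5+5(\ln m)^{2/3}$.

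The supremum is therefore attained at some $P\le p_1$, and $m\beta_m\le P$. The remaining identity is the first-order condition.
\end{proof}

\subsection{Proofs of the probability and balance estimates}

We first record properties of the weight $h$. Since $0\le\mu'(z)\le(\ln(\ell/z))_+\le\sqrt{\ell/z}$ and $|b'|\le2$,
\begin{equation}\label{eq:mu}
\mu\le\min\{\ell,2\sqrt{\ell z}\},\qquad z\mu'\le\min\{\ell,\sqrt{\ell z}\},\qquad|h'|\le\min\{3\ell,5\sqrt{\ell z}\}.
\end{equation}
On $[1,\ell/4]$, we have $\mu'\ge(1-2^{-1/2})\ln2>1/5$ and $b\ge z/2$. Hence
\begin{equation}\label{eq:hlow}
h(z)\ge z(z-1)/10\qquad\text{for }z\le\ell/4 .
\end{equation}

\begin{lemma}\label{lem:div}
In dimension $k\in\{m-1,m\}$, let $N=\#\{j:z_j>L\}$. Almost everywhere on $\{S\le P+2m\}$,
\[
\frac1f\sum_j\partial_j\Big(\frac{h(z_j)f}H\Big)\ge\frac1{5\ell}+\frac{m+LN/2}{H}.
\]
\end{lemma}

\begin{proof}
Put $a=\mu'(1)=\ln\ell-2+2/\sqrt\ell$ and $G(z)=\int_1^z\min\{1,\sqrt{y/\ell}\}\,dy$. Differentiation shows that
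\[
\chi(z):=z\mu'(z)-\mu(z)=a+1-z+G(z).
\]
For $z\le\ell$, we have $G+1\ge\frac23z^{3/2}/\sqrt\ell$. For $z>\ell$, we have $G+1\ge\frac23z$. In both cases \eqref{eq:mu} gives $h\le z\mu\le3\ell(G+1)$.

Let $\zeta=(hf)'/f$ in one variable. For $z<L$,
\begin{equation}\label{eq:zeta}
\zeta=\chi-\chi\,\frac{z-1}{L-1}-\frac{z\mu}{L-1}.
\end{equation}
The function $\chi$ is nonincreasing, with $\chi(1)=a$ and $\chi(3a)<0$. So $\chi\,(z-1)/(L-1)\le3a^2/(L-1)\le1$. Also $z\mu/(L-1)\le(G+1)/3$. Therefore
\[
\zeta\ge a-1-z+\tfrac23(G+1)\ge a-1-z+h/(5\ell)\qquad(z<L).
\]
For $z>L$, we have $h=0$ and $\zeta=0\ge a-1-z+L/2$.

The left side of the lemma equals
\[
\frac1H\Big(\sum_j\zeta(z_j)-\frac1H\sum_jh(z_j)h'(z_j)\Big).
\]
The expression in parentheses is at least $k(a-1)-S-3\ell+H/(5\ell)+LN/2$. Since $a\ge\ln(m/\vartheta)+6$, Lemma~\ref{lem:price} gives $k(a-1)-S-3\ell\ge2m-a-3\ell\ge m$.
\end{proof}

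\begin{proof}[Proof of Lemma~\ref{lem:prob}]
\emph{Part (a).} Let $H^\circ=\sum_{2\le i\le m/2}h(Z_i)\le H_R$, and let $2\le y\le\ell/8$. Each of the at least $m/3$ coordinates in this sum lies in $[y,2y]$ with probability $1/(2y)$. It then contributes at least $y^2/20$, by \eqref{eq:hlow}. The Chernoff bound gives
\[
\Pr(H^\circ<my/240)\le\exp(-m/(48y)).
\]
Taking $y=\ell/K$ with $K=480\exp(8)$ proves the probability bound, with $C_1=240K$.

The same inequality gives $\Pr(m\ell/H_R>240K)\le\exp(-K)$ for all $8\le K\le\ell/2$, and it gives $\Pr(H_R<m/120)\le\exp(-m/96)$. If $S_R\le P+2m$, then at least five coordinates are at most $\ell/4$, and each of them is at most $1+10H_R$. Thus
\[
\Pr(H_R\le\varepsilon,\ S_R\le P+2m)\le(10m\varepsilon)^5,
\]
so $\E[H_R^{-4}\one_{\{S_R\le P+2m\}}]\le Cm^4$. Cauchy--Schwarz on the event $H_R<m/120$ completes the moment bound.

Conditioning on all but the largest of $k$ coordinates gives
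\[
f_k\le k\,\E\big[(\textstyle\max_{i<k}Z_i)^{-2}\big]=2/(k+1).
\]
Being exceptional is independent of the coordinates $i>m/2$, whose sum therefore has density at most $4/m$. This proves the density bound.

\emph{Part (b).} Let $k=m-1$. Integrate Lemma~\ref{lem:div} over a slab $\{s<S<s'\}$, one coordinate at a time. The integrand is integrable by part (a), and the result is $f_k(s')-f_k(s)$. Hence $f_k$ is nondecreasing up to $P+2m$.

Now tilt each coordinate to the density $\exp(-tz)f(z)/M(t)$, where $M(t)$ normalizes. For small $t$, the tilted mean is $\ln(1/t)+O(1)$, the variance is of order $1/t$, and the third absolute moment is $O(1/t^2)$. Choose $t$ so that the tilted sum has mean $P$. By Lemma~\ref{lem:price}, $t$ is of order $1/\ell$. The standard deviation $\varsigma$ of the tilted sum is then of order $\sqrt{m\ell}$, so $\ell/\varsigma\to0$.

The Berry--Esseen theorem (Feller, 1971, Section XVI.5) bounds the distance between the distribution function of an i.i.d.\ sum and its normal approximation by three times the standardized third absolute moment, divided by $\sqrt k$. Here this is $O(\ell/\varsigma)$. So there is an absolute constant $K$ such that every interval of length $K\ell$ has tilted probability at most $C\ell/\varsigma$, while $[P-L-K\ell,P-L]$ has tilted probability at least $c\ell/\varsigma$.

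Put $\Theta=M(t)^k\exp(tP)\ell/\varsigma$. Undoing the tilt gives
\[
\Pr(P-L-K\ell\le S_R\le P-L)\ge c\Theta,\qquad\Pr(P\le S_R\le P+K\ell)\le C\Theta .
\]
Summing a geometric series also gives $\Pr(S_R\le P+A\ell)\le C_A\Theta$. By monotonicity,
\[
c\Theta/\ell\le f_k(P-L)\le f_k(P)\le C\Theta/\ell .
\]
The convolution $f_m(P)=\int f(z)f_k(P-z)\,dz$ lies between $(1-1/L)f_k(P-L)$ and $f_k(P)$. Lemma~\ref{lem:price} gives $\frac12\le Pf_m(P)\le1$. Hence $\Theta$ is of order $\ell/P$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We start with \eqref{eq:omega}. Both terms vanish for $z_1>L$, so let $z_1<L$. By concavity, the difference quotient in $w_{1i}$ is at most $\mu(z_1)/(z_1-1)$. Thus
\[
W\le\alpha\frac BH\cdot\frac{b(z_1)\mu(z_1)}{z_1-1}\le C\alpha\frac BH\sqrt{\ell z_1}.
\]
Next, with all one-variable functions evaluated at $z_1$,
\[
\frac{\partial_1c_1^1}f=\alpha'\frac{Bh}H+\alpha\frac{b'h}H+\alpha\frac{B\zeta}H-\alpha\frac{Bhh'}{H^2}.
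\]
We have $\alpha\le3\bar\alpha$, $5\ell|\alpha'|\le3\bar\alpha$, and $h\le\min\{L\mu,B\mu,H\}$. By \eqref{eq:mu} and \eqref{eq:zeta}, each of the four terms is at most $C\bar\alpha(S)B\sqrt{\ell z_1}/H$ in absolute value. Now use $\bar\alpha(S)\le\bar\alpha(S_R)$, $H\ge H_R$, and $B\le2m\ln m$ wherever $\bar\alpha(S)>0$. This proves \eqref{eq:omega}.

Call coordinate $j$ \emph{active} if $z_j>t_j$, and let $N^{\mathrm{act}}\le N$ count the active coordinates. Then
\begin{equation}\label{eq:c0}
\partial_jc_j^0/f=-1\ \text{ if $j$ is active},\qquad\partial_jc_j^0/f=1/(t_j-1)\ \text{ otherwise}.
\end{equation}
Together with \eqref{eq:omega} and Lemma~\ref{lem:prob}(a), this shows that $\psi$ is integrable.

Lemma~\ref{lem:div}, $H\le\ell B$, and $|b'|\le2$ give
\[
\frac1f\sum_j\partial_jc_j^1\ge B\Big(\alpha'+\frac\alpha{5\ell}\Big)+\alpha\Big(\frac m\ell+5N-2\Big).
\]
Write $\alpha(P+m)=(\ln m)^{-c_0}$, where $c_0=\exp(-8)/5$. The first bracket is nonnegative except on the linear part of $\alpha$. Hence
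\begin{equation}\label{eq:psi}
\frac\psi f\ge1-N^{\mathrm{act}}+5\alpha N-\frac{B(\ln m)^{-c_0}}{5\ell}\one_{\{P+m\le S\le P+2m\}} .
\end{equation}
If $S\le P+8\ell$, then $\alpha\ge1/5$, so $\psi\ge0$. Finally, integration along rows, \eqref{eq:cancel}, and Lemma~\ref{lem:price} give
\[
\int_{S>P}\psi=\Pr(S>P)-Pf_m(P)=0 .\qedhere
\]
\end{proof}

\subsection{Proof of the transport estimate}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Let $\sigma$ and $\rho$ be the measures on $\{S>P\}$ with densities $\psi_+$ and $\psi_-$. They are exchangeable, and their total masses $|\sigma|$ and $|\rho|$ are equal. We must bound $\int V\,d\sigma-\int V\,d\rho$.

A \emph{move} from one measure to another of the same mass is a coupling of an origin $y$ with a destination $z$. By \eqref{eq:ic},
\[
V(y)-V(z)\le\sum_jr_j(1-q_j(z))\big(g_j(y_j)-g_j(z_j)\big)_+ .
\]
The \emph{cost} of a move for item $j$ at $z$ is $\E[(g_j(y_j)-g_j(z_j))_+\mid z]$ times the density of the destination measure relative to $f$. Call the move \emph{cheap} if, for every $j$, this cost is at most $\kappa_j(z_j)\one_{\{S_{-j}\ge P+4\ell\}}$ for some $\kappa_j$ satisfying \eqref{eq:kappa}. It suffices to pass from $\sigma$ to $\rho$ in a bounded number of cheap moves.

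\paragraph{Typical points.}
Let $\delta=(\ln m)^{-3}$, and let $t_0=(1+\delta)^{i_0}$ lie between $m/(\ln m)^{12}$ and $2m/(\ln m)^{12}$. Values below $t_0$ are \emph{small}, and the others are \emph{big}. Write $\bigsum(z)$ for the sum of the big coordinates of $z$.

Divide the small values into \emph{bins} $I_i=[(1+\delta)^i,(1+\delta)^{i+1})$ for $0\le i<i_0$. Bin $i$ has probability $\pi_i=\delta(1+\delta)^{-i-1}$, and $m\pi_i\ge\frac12(\ln m)^9$. Let $n_i$ count the coordinates in bin $i$. A point is \emph{typical} if $|n_i-m\pi_i|\le\delta m\pi_i$ for all $i$ and at most $m^{1/4}$ of its coordinates are big. By the Chernoff bound, the probability that $Z$ is atypical is smaller than every negative power of $m$.

The small coordinates of a typical point sum to at least
\begin{equation}\label{eq:smallsum}
(1-2\delta)m\ln t_0=m\ln m-O(m\vartheta).
\end{equation}
Subscripts $\mathrm{typ}$ and $\mathrm{atyp}$ denote restriction to typical and atypical points.

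\paragraph{The measure $\rho$.}
Suppose that $\psi(z)<0$. Then $S>P+8\ell$. By \eqref{eq:psi}, either $S\le P+2m$ or at least two coordinates are active. An active coordinate on a far row exceeds all the others, so in the second case some row through $z$ is near. In both cases,
\begin{equation}\label{eq:need}
S-\max_jz_j\le P+2m .
\end{equation}
Thus $N=O(\vartheta\ln m)$. If $z$ is typical, \eqref{eq:smallsum} improves this to $N=O(\vartheta^2)$. Put $D=(\ln m)^{1-c_0/2}$. Inequality \eqref{eq:psi} now gives
\begin{equation}\label{eq:rho}
\psi_-\le(\ln m)^2f\ \text{ everywhere},\qquad\psi_-\le Df\ \text{ at typical points},\qquad|\sigma|=|\rho|\le2D .
\end{equation}

\paragraph{The measure $\sigma$.}
We claim that
\begin{equation}\label{eq:sigma}
\int\bigsum\,d\sigma_{\mathrm{typ}}=O(Dm\vartheta),\qquad\int S\,d\sigma_{\mathrm{atyp}}\le m^{-1}.
\end{equation}
On $\{S\le P+2m\}$, typical points have $\bigsum=O(m\vartheta)$ by \eqref{eq:smallsum}. Moreover, $\psi/f$ has a polynomially bounded second moment there, by \eqref{eq:omega} and Lemma~\ref{lem:prob}(a). So Cauchy--Schwarz handles the atypical points in this region.

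On $\{S>P+2m\}$, we have $c^1=0$, and \eqref{eq:c0} gives $\psi/f\le C\vartheta$. Suppose in addition that $M=\max_jz_j>2P$. The largest coordinate is then active, and every other coordinate has $t_j=M$. Thus $\psi/f\le2m/M$. It follows that, throughout this region, $S\psi_+/f$ is polynomially bounded and
\[
\bigsum(z)\,\psi_+/f\le C\vartheta\sum_j(z_j\wedge2P)\one_{\{z_j\ge t_0\}} .
\]
The right side has expectation $O(m\vartheta^2)$. This proves \eqref{eq:sigma}.

\paragraph{A reference measure.}
Let $\nu$ be the law of $Z$ conditioned to be typical, to have $\max_jZ_j\le m$, and to have $S\ge P+3m$. The second event has probability tending to $\exp(-1)$. Given that event, $S$ has mean at least $m\ln m$ and variance at most $m^2$. By Lemma~\ref{lem:price} and Chebyshev's inequality, the three events together have probability at least $1/3$. Thus $\nu$ has density at most $3f$, and $\int\bigsum\,d\nu=O(m\vartheta)$. On the support of $\nu$, we have $S_{-j}\ge P+2m$ for every $j$.

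In Moves 1 and 4 below, we draw the origin and the destination independently and then rearrange the origin's coordinates. The rule for doing so is equivariant under relabeling the destination's coordinates. Because both measures are exchangeable, the rearranged origin keeps its law.

\paragraph{Move 1: between typical points.}
Let $y$ and $z$ be typical. In each bin $i$, match $\lfloor(1-2\delta)m\pi_i\rfloor$ uniformly chosen values of $y$ with as many uniformly chosen coordinates of $z$. This leaves between $\delta m\pi_i$ and $4\delta m\pi_i$ unmatched on each side. Let $I_*$ be the bin containing $\sqrt m$, with probability $\pi_*$. It has more than $m^{1/4}$ unmatched coordinates. Assign the big values of $y$ to uniformly chosen ones among them. Assign the remaining values, which are all small, uniformly to the remaining coordinates.

A big coordinate of $z$ receives a small value and has no cost. A small coordinate is left unmatched in the first stage with probability at most $5\delta$. The values assigned in the last stage number at least $\delta m/2$ and sum to at most $5\delta m\ln m$. For small $z_j$, the expectation of $(g_j(y_j)-g_j(z_j))_+$ is therefore at most
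\begin{equation}\label{eq:match}
\big[g_j((1+\delta)z_j)-g_j(z_j)\big]+50\delta\ln m+\frac{2\,\bigsum(y)}{m\pi_*}\one_{\{z_j\in I_*\}} .
\end{equation}

We integrate these terms against $f$ over $[1,\tau\wedge t_0]$. For any rounding $g$ and any $\tau\ge1$,
\[
\int_1^\tau\big[g((1+\delta)z)-g(z)\big]f\le5\delta\ln\tau .
\]
For $\tau\le1+\delta$, this holds because the bracket is at most $3\delta$. For larger $\tau$, a change of variables and $1\le g(z)\le z$ show that the integral equals
\[
\delta\int_{1+\delta}^\tau gf+(1+\delta)\int_\tau^{(1+\delta)\tau}gf-\int_1^{1+\delta}gf\le\delta\ln\tau+2\delta^2 .
\]
The last term of \eqref{eq:match} integrates to at most $2\,\bigsum(y)/m$, and it contributes only when $\tau\ge\sqrt m/2$. The integral of \eqref{eq:match} is consequently at most
\[
C\Big(\frac1{(\ln m)^2}+\frac{\bigsum(y)}{m\ln m}\Big)\ln(\tau\wedge L).
\]

Use this matching to move $\sigma_{\mathrm{typ}}$ to $|\sigma_{\mathrm{typ}}|\nu$, and to move $|\rho_{\mathrm{typ}}|\nu$ to $\rho_{\mathrm{typ}}$. By \eqref{eq:rho} and \eqref{eq:sigma}, both moves satisfy \eqref{eq:kappa} with coefficient $O(D\vartheta/\ln m)=o(1)$. Costs arise only where $z_j<t_0=o(\ell)$ and $S>P+8\ell$. Both moves are therefore cheap.

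\paragraph{Move 2: from $\sigma_{\mathrm{atyp}}$ to $|\sigma_{\mathrm{atyp}}|\nu$.}
Use the independent coupling. By \eqref{eq:sigma}, the cost is at most $3/m$ everywhere. Since $\int_1^\tau f\le\ln(\tau\wedge L)$, the move is cheap.

\paragraph{Move 3: into $\rho_{\mathrm{atyp}}$.}
Let $z$ be drawn from $\rho_{\mathrm{atyp}}$. By \eqref{eq:need}, it has at most $(\ln m)^{14}$ big coordinates. So some ratio $x_i=n_i/(m\pi_i)$ differs from one by more than $\delta$, while the $\pi$-weighted average of these ratios is $1+o(\delta)$. Let the subscripts $+$ and $-$ denote the first bins with the largest and the smallest ratio. Then $x_+\ge1/2$ and $x_-/x_+\le1-\delta/2$.

Put $J=\lceil(\ln m)^5\rceil$. Form the origin $y$ by choosing $J$ coordinates of $z$ uniformly from $I_+$ and replacing them with independent draws from $f$ conditioned on $I_-$. Let $\rho'$ be the resulting measure of origins.

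A coordinate in $I_+$ is replaced with probability $J/n_+\le4Jz_j/(m\delta)$, and its new value is small. By \eqref{eq:rho}, the cost is at most
\[
(\ln m)^2\,\frac{4Jt_0}{m\delta}\,z_j\,\one_{\{z_j<t_0\}}\le\frac{Cz_j}{(\ln m)^2}\one_{\{z_j<t_0\}} .
\]
The move from $\rho'$ to $\rho_{\mathrm{atyp}}$ is therefore cheap.

The measure $\rho'$ is exchangeable and has a very small density. For a given pair of bins, the point $y$ determines the original counts $n_\pm$. Since $J/(m\pi_i)=o(\delta)$ for every bin, this pair contributes at most
\[
(\ln m)^2\,\frac{\binom{n_-+J}{J}}{\binom{n_+}{J}}\Big(\frac{\pi_+}{\pi_-}\Big)^J
\le(\ln m)^2\Big(\frac{x_-+o(\delta)}{x_+-o(\delta)}\Big)^J
\le(\ln m)^2(1-\delta/4)^J
\]
to the density of $\rho'$ relative to $f$. There are at most $(\ln m)^9$ pairs, and $\delta J\ge(\ln m)^2$. Hence $\rho'$ has density at most $m^{-2}f$. Since $Jt_0=o(\ell)$, it is supported on $\{S\ge P+7\ell\}$.

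\paragraph{Move 4: from $|\rho'|\nu$ to $\rho'$.}
Rearrange the origin uniformly, subject to giving a small value to every big coordinate of the destination. This is possible because the destination has at most $(\ln m)^{14}$ big coordinates. Only small coordinates then have a cost. That cost is at most $1/m$, because all values of the origin are at most $m$. The move is cheap.

Moves 1 and 2 take $\sigma$ to $|\sigma|\nu$. Moves 1, 4, and 3 take $|\rho|\nu$ to $\rho$. Adding the corresponding functions $\kappa_j$ proves the lemma.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Babaioff, M., Immorlica, N., Lucier, B., \& Weinberg, S. M. (2020). A simple and approximately optimal mechanism for an additive buyer. \emph{Journal of the ACM}, 67(4).

Bergemann, D., Brooks, B., \& Morris, S. (2015). The limits of price discrimination. \emph{American Economic Review}, 105(3), 921--957.

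Beyhaghi, H., \& Weinberg, S. M. (2019). Optimal (and benchmark-optimal) competition complexity for additive buyers over independent items. \emph{Proceedings of STOC}.

Cai, Y., Devanur, N. R., \& Weinberg, S. M. (2021). A duality-based unified approach to Bayesian mechanism design. \emph{SIAM Journal on Computing}, 50(3).

Daskalakis, C., Deckelbaum, A., \& Tzamos, C. (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica}, 85(3), 735--767.

Eden, A., Feldman, M., Friedler, O., Talgam-Cohen, I., \& Weinberg, S. M. (2017). The competition complexity of auctions: A Bulow--Klemperer result for multi-dimensional bidders. \emph{Proceedings of EC}.

Elkind, E. (2007). Designing and learning optimal finite support auctions. \emph{Proceedings of SODA}.

Feller, W. (1971). \emph{An introduction to probability theory and its applications} (Vol.~II, 2nd ed.). Wiley.

Giannakopoulos, Y., \& Hahn, J. (2026). On the power of determinism in multi-item auctions. arXiv:2609.35711.

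Hart, S., \& Nisan, N. (2017). Approximate revenue maximization with multiple items. \emph{Journal of Economic Theory}, 172, 313--347.

Hart, S., \& Reny, P. J. (2015). Maximal revenue with multiple goods: Nonmonotonicity and other observations. \emph{Theoretical Economics}, 10(3), 893--922.

Hart, S., \& Reny, P. J. (2019). The better half of selling separately. \emph{ACM Transactions on Economics and Computation}, 7(4).

Huang, Y. (2026). A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973.

Li, X., \& Yao, A. C.-C. (2013). On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences}, 110(28), 11232--11237.

Mikami, S. (2026). Optimality of separate selling with finite-support values. arXiv:2611.06101.

Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 58--73.

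Yao, A. C.-C. (2015). An $n$-to-1 bidder reduction for multi-item auctions and its applications. \emph{Proceedings of SODA}.

\endgroup
\end{document}
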